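\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title[Well-posedness in viscoelasticity]
{A short proof of Hadamard well-posedness for a viscoelastic wave equation with supercritical sources and damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo, Rammaha, Sakuntasathien, Titi and Toundykov proved that a wave equation with infinite memory, monotone damping and a supercritical source is well-posed in the sense of Hadamard. We give a short proof of their results, based on the energy identity for a single eigenmode. Summation over the modes gives both the energy identity and the time continuity of weak solutions. One compactness statement then gives both existence and continuous dependence. The proof needs no nonlinear semigroup and no truncation of the source, and it removes two integrability hypotheses on the data.
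\end{abstract}

\maketitle

\section{Introduction}

\subsection{Literature Overview}
The stress in a viscoelastic material depends on the whole history of the strain. The resulting wave equations contain a memory integral, and their natural energy goes back to Dafermos \cite{Daf}. The competition between a frictional damping of order $m$ and a source of order $p$ was studied, without memory, by Georgiev and Todorova \cite{GT}. In three dimensions the source fails to map $H^1_0$ into $L^2$ once $p>3$. Serrin, Todorova and Vitillaro \cite{STV} obtained existence in this range by compactness, using the integrability of the velocity that the damping provides. Uniqueness and continuous dependence are due to Bociu and Lasiecka \cite{BL08,BL10}; see also Vitillaro \cite{Vit}.

Memory and supercritical sources were combined by Guo, Rammaha, Sakuntasathien, Titi and Toundykov \cite{GRSTT}. They show that an operator on a history space is $m$-accretive up to a shift, remove two successive truncations of the source, and approximate the initial history by regular ones. The energy identity is proved afterwards by a separate regularization, and continuous dependence by an estimate that treats $3<p<5$ and $5\le p<6$ differently. The recent work of Liao and Zhang \cite{LZ} on a related model also proceeds through a maximal monotone operator and a truncated source.

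The Galerkin method, combined with Minty's monotonicity argument \cite{Minty}, was applied to damped waves by Lions and Strauss \cite{LS}; see \cite{ZW} for a recent use in viscoelasticity. Two Galerkin treatments of supercritical sources, both without memory, are close to ours. Guo \cite{Guo} works on the torus and uses the $L^r$ bounds for square partial sums of Fourier series. Lasiecka and Narciso \cite{LN} treat quintic nonlinearities by first constructing regular solutions.

We reprove the theorems of \cite{GRSTT} by a Galerkin argument carried out one eigenmode at a time. The simplification has three sources.
\begin{itemize}
\item The memory term is manipulated only in a scalar equation. The scalar energy identities have nonnegative left-hand sides. Their sum is the energy identity, and Dini's theorem gives continuity in time. Fatou's lemma for the same series is all that Minty's argument requires.
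\item The limit passage applies to exact solutions as well as to Galerkin approximations. Continuous dependence therefore follows from uniqueness.
\item Uniqueness for all $3<p<6$ follows from one time-independent majorant in $L^{3/2}$.
\end{itemize}

Several ingredients are borrowed, besides those named above. Deriving time continuity together with an energy identity is an idea of Strauss \cite{Str}. Smoothing by an $L^r$-contractive function of the Laplacian comes from \cite{GRSTT}, where the resolvent is used; we use the heat semigroup. The integration by parts in time in the uniqueness proof is that of \cite{BL08}, and the splitting of an $L^{3/2}$ potential into a small part and a bounded part is standard \cite{BK}. No result of these papers is used as a lemma. Beyond basic real and functional analysis, we quote only Peano's theorem for Volterra equations and the Gaussian bound for the Dirichlet heat kernel. Both are stated where they are needed.

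\subsection{The model}
Let $\Omega\subset\R^3$ be a bounded open set. The problem is
\begin{equation}\label{model}
\begin{cases}
\displaystyle u_{tt}-k(0)\Delta u-\int_0^\infty k'(s)\Delta u(t-s)\,ds+g(u_t)=f(u) &\text{in }\Omega\times(0,\infty),\\
u=0 &\text{on }\partial\Omega\times\R,\\
u=u_0\ \text{ for } t\le0,\qquad u_t(0)=v_0 .
\end{cases}
\end{equation}
As in \cite{GRSTT}, we write $\mu=-k'$ and normalize $k(\infty)=1$, so that $k(s)=1+\int_s^\infty\mu$. In terms of $w(t,s)=u(t)-u(t-s)$, the equation reads
\[
u_{tt}-\Delta u-\int_0^\infty\mu(s)\Delta w(t,s)\,ds=F,\qquad F=f(u)-g(u_t).
\]

\subsection{Notation}
We write $\norm{\cdot}_r$ for the norm of $L^r(\Omega)$, and put $(u,v)=\int_\Omega u\cdot v\,dx$ and $Q_T=\Omega\times(0,T)$. With $m$ as in Assumption \ref{ass} below, let
\[
q=m+1,\qquad q'=\frac{m+1}{m}.
\]
The space $L^2_\mu(\R^-,X)$ consists of the functions with $\int_0^\infty\norm{u(-s)}_X^2\mu(s)\,ds<\infty$. A \emph{datum} is a triple
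\[
\xi=(u_0,u_0(0),v_0)\in\HH:=L^2_\mu(\R^-,H^1_0(\Omega))\times H^1_0(\Omega)\times L^2(\Omega).
\]
The energy and the memory dissipation of $u$ are
\begin{align*}
E(t)&=\frac12\Big(\norm{u_t(t)}_2^2+\norm{\nabla u(t)}_2^2+\int_0^\infty\norm{\nabla w(t,s)}_2^2\,\mu(s)\,ds\Big),\\
D(t)&=-\frac12\int_0^t\int_0^\infty\norm{\nabla w(\tau,s)}_2^2\,\mu'(s)\,ds\,d\tau .
\end{align*}
We write $E[u]$ and $D[u]$ when the function must be named. The quantity $E(0)^{1/2}$ depends only on $\xi$, and is an equivalent norm on $\HH$.

Let $\{e_j\}$ be an orthonormal basis of $L^2(\Omega)$ with $e_j\in H^1_0(\Omega)$ and $-\Delta e_j=\lambda_je_j$. These functions are bounded (see the Appendix). We put $\hat u_j=(u,e_j)$, and let $P_N$ be the orthogonal projection onto $X_N=\operatorname{span}\{e_1,\dots,e_N\}$. Finally, $E_j=E[\hat u_je_j]$ and $D_j=D[\hat u_je_j]$. By Parseval's identity, $E=\sum_jE_j$ and $D=\sum_jD_j$.

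\subsection{Main Results}
The following hypotheses are in force throughout.

\begin{assumption}\label{ass}\leavevmode
\begin{itemize}
\item $g$ is continuous and nondecreasing, $g(0)=0$, and for some $m\ge1$ and $a,b>0$ one has $a|s|^{m+1}\le g(s)s\le b|s|^{m+1}$ when $|s|\ge1$.
\item $f\in C^1(\R)$ and $|f'(s)|\le C(1+|s|^{p-1})$, where $p\ge1$ and $p\frac{m+1}{m}<6$.
\item $\mu\in C^1(0,\infty)\cap L^1(0,\infty)$, $\mu>0$ and $\mu'\le0$.
\item The datum $\xi$ belongs to $\HH$.
\end{itemize}
\end{assumption}

The kernel $\mu$ may be unbounded near $0$. For all real $s$ we have
\begin{equation}\label{growth}
|f(s)|\le C(1+|s|^p),\qquad |g(s)|\le b(1+|s|^m),\qquad g(s)s\ge a(|s|^q-1).
\end{equation}
Hence $f:L^{pq'}(Q_T)\to L^{q'}(Q_T)$ and $g:L^q(Q_T)\to L^{q'}(Q_T)$ are continuous and map bounded sets to bounded sets. Since $\mu$ is nonincreasing, a scalar function $y$ satisfies, for $0\le t\le T$,
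\begin{equation}\label{mem}
\int_0^\infty|y(t-s)|\,\mu(s)\,ds\le\norm{\mu}_{L^1}\sup_{[0,T]}|y|+\norm{\mu}_{L^1}^{1/2}\norm{y}_{L^2_\mu(\R^-)} .
\end{equation}
In particular, all the memory integrals below converge absolutely.

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{model} on $(-\infty,T]$ is a function
\[
u\in C([0,T];H^1_0(\Omega))\cap C^1([0,T];L^2(\Omega)),\qquad u_t\in L^q(Q_T),
\]
with $u=u_0$ for $t\le0$ and $u_t(0)=v_0$, such that, for $F=f(u)-g(u_t)$,
\begin{multline}\label{weak}
(u_t(t),\phi(t))-(v_0,\phi(0))-\int_0^t(u_t,\phi_t)\,d\tau+\int_0^t(\nabla u,\nabla\phi)\,d\tau\\
+\int_0^t\int_0^\infty(\nabla w(\tau,s),\nabla\phi(\tau))\,\mu(s)\,ds\,d\tau=\int_0^t(F,\phi)\,d\tau
\end{multline}
for all $t\in[0,T]$ and all $\phi\in C([0,T];H^1_0(\Omega))\cap C^1([0,T];L^2(\Omega))\cap L^q(Q_T)$.
\end{definition}

\begin{theorem}[{\bf Short-time existence}]\label{thm-exist}
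For every $R>0$ there is $T_R>0$ such that \eqref{model} has a weak solution on $(-\infty,T_R]$ whenever $E(0)\le R$. Every weak solution satisfies
\begin{equation}\label{EI}
E(t)+D(t)+\int_0^t(g(u_t),u_t)\,d\tau=E(0)+\int_0^t(f(u),u_t)\,d\tau .
\end{equation}
\end{theorem}

The next two theorems need an additional hypothesis when $p>3$, and none when $p\le 3$:
\begin{equation}\label{extra}
f\in C^2(\R),\qquad|f''(s)|\le C(1+|s|^{p-2}),\qquad u_0(0)\in L^{\frac{3(p-1)}2}(\Omega).
\end{equation}

\begin{theorem}[{\bf Continuous dependence on initial data}]\label{thm-cont}
Suppose that $p\le3$ or that \eqref{extra} holds. Let $u$ and $u^n$ be weak solutions on $(-\infty,T]$ with data $\xi$ and $\xi^n$, where $\xi^n\to\xi$ in $\HH$. Then
\[
u^n\to u\ \text{ in }C([0,T];H^1_0(\Omega)),\qquad u^n_t\to u_t\ \text{ in }C([0,T];L^2(\Omega)).
\]
\end{theorem}

Here $T$ need not be small. A common interval of existence is always available from Theorem \ref{thm-exist}, because convergent data have bounded energies.

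\begin{theorem}[{\bf Uniqueness}]\label{thm-unique}
If $p\le3$ or \eqref{extra} holds, then \eqref{model} has at most one weak solution on $(-\infty,T]$.
\end{theorem}

\begin{theorem}[{\bf Global existence}]\label{thm-global}
If $m\ge p$, then every weak solution extends to a weak solution defined for all time.
\end{theorem}

\begin{remark}
These statements contain the four main results of \cite{GRSTT}. There $\partial\Omega$ is of class $C^2$, the history also satisfies $\partial_tu_0\in L^2_\mu(\R^-,L^2(\Omega))$ and a weak continuity condition at $0$, and $v_0=\partial_tu_0(0)$. The definition in \cite{GRSTT} also asks for weighted square integrability of $u$ and $u_t$ on $(-\infty,T]$. For such histories this is automatic, since $\mu(T+s)\le\mu(s)$.

Two further hypotheses of \cite{GRSTT} have been dropped. Theorem \ref{thm-cont} does not require $u_0^n(0)\to u_0(0)$ in $L^{3(p-1)/2}(\Omega)$, and Theorem \ref{thm-global} does not require $u_0(0)\in L^{p+1}(\Omega)$. Both are genuine restrictions when $p>5$.
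\end{remark}

\section{Local solutions}

\subsection{Modal Formulation}
In this subsection and the next, $F$ is an arbitrary element of $L^{q'}(Q_T)$. Call $u$ \emph{admissible}, with datum $\xi$, if $u=u_0$ for $t\le0$ and
\[
u(t)=u_0(0)+\int_0^tu_t\,d\tau\quad(0\le t\le T),\qquad u_t\in L^q(Q_T).
\]
We say that $u$ satisfies the $j$-th \emph{mode equation} if $\hat u_j\in W^{2,1}(0,T)$, $\hat u_j'(0)=(v_0,e_j)$, and
\begin{equation}\label{mode}
\hat u_j''(t)+\lambda_j\hat u_j(t)+\lambda_j\int_0^\infty\big(\hat u_j(t)-\hat u_j(t-s)\big)\mu(s)\,ds=\hat F_j(t)
\end{equation}
for a.e. $t\in(0,T)$.

\begin{lemma}\label{lem-mode}
If an admissible $u$ satisfies the $j$-th mode equation, then
\begin{equation}\label{EIj}
E_j(t)+D_j(t)=E_j(0)+\int_0^t\hat F_j\,\hat u_j'\,d\tau,\qquad 0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\hat u_j$, which is $C^1$ on $[0,T]$, and let $\delta(\tau,r)=y(\tau)-y(r)$. Fix $r<t$ and put $r^+=\max\{r,0\}$. Integrating $\partial_\tau[\mu(\tau-r)\delta(\tau,r)^2]$ over $(r^+,t)$ gives
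\begin{multline*}
\mu(t-r)\delta(t,r)^2-\int_{r^+}^t\mu'(\tau-r)\delta(\tau,r)^2\,d\tau\\
=\mathbf 1_{\{r<0\}}\,\mu(-r)\delta(0,r)^2+2\int_{r^+}^t\mu(\tau-r)\delta(\tau,r)\,y'(\tau)\,d\tau .
\end{multline*}
For $r\ge0$ there is no boundary term at $\tau=r$, because $\delta(\tau,r)^2\le C(\tau-r)^2$ and $s\mu(s)\le\norm{\mu}_{L^1}$.

Multiply by $\lambda_j/2$ and integrate over $r\in(-\infty,t)$. Tonelli's theorem applies on the left, and Fubini's theorem applies on the right by \eqref{mem}. With $M(t)=\frac{\lambda_j}2\int_0^\infty\delta(t,t-s)^2\mu(s)\,ds$, we get
\[
M(t)+D_j(t)=M(0)+\int_0^ty'(\tau)\,\lambda_j\int_0^\infty\delta(\tau,\tau-s)\,\mu(s)\,ds\,d\tau .
\]
By \eqref{mode}, the last term equals $\int_0^t(\hat F_j-y''-\lambda_jy)\,y'\,d\tau$. Since $E_j=\frac12(y')^2+\frac{\lambda_j}2y^2+M$, this is \eqref{EIj}.
\end{proof}

\subsection{Energy Identity}
To sum over $j$ we use the following form of Parseval's identity, proved in the Appendix. For $F\in L^{q'}(Q_t)$ and $\phi\in L^q(Q_t)$,
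\begin{equation}\label{abel}
\int_0^t(F,\phi)\,d\tau=\lim_{\epsilon\downarrow0}\sum_{j=1}^\infty e^{-\epsilon\lambda_j}\int_0^t\hat F_j\,\hat\phi_j\,d\tau .
\end{equation}

\begin{proposition}\label{prop-lin}
Let $u$ be admissible and satisfy all the mode equations. Then $u\in C([0,T];H^1_0(\Omega))\cap C^1([0,T];L^2(\Omega))$, $u_t(0)=v_0$, the energy $E$ is continuous, \eqref{weak} holds, and
\begin{equation}\label{EIlin}
E(t)+D(t)=E(0)+\int_0^t(F,u_t)\,d\tau,\qquad 0\le t\le T.
\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{EIj} by $e^{-\epsilon\lambda_j}$, sum over $j$, and let $\epsilon\downarrow0$. Monotone convergence and \eqref{abel} give
\[
\sum_j\big(E_j(t)+D_j(t)\big)=E(0)+\int_0^t(F,u_t)\,d\tau .
\]
The functions $E_j$ and $D_j$ are nonnegative and continuous, and the right-hand side is continuous. By Dini's theorem the series converges uniformly on $[0,T]$. Hence $\sum_j\hat u_je_j$ converges uniformly in $H^1_0(\Omega)$, and $\sum_j\hat u_j'e_j$ converges uniformly in $L^2(\Omega)$. This proves the continuity assertions, the initial condition and \eqref{EIlin}.

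Let $\phi$ be a test function. Multiplying \eqref{mode} by $\hat\phi_j\in C^1[0,T]$ and integrating by parts gives \eqref{weak} with $\hat\phi_je_j$ in place of $\phi$. Multiply by $e^{-\epsilon\lambda_j}$, sum, and let $\epsilon\downarrow0$. On the left the series converge absolutely even for $\epsilon=0$, by the Cauchy--Schwarz inequality in $L^2(\Omega)$ and $H^1_0(\Omega)$. On the right use \eqref{abel}. The result is \eqref{weak}.
\end{proof}

Conversely, \eqref{weak} with $\phi=e_j$ is the integrated form of \eqref{mode}. For a weak solution, $f(u)-g(u_t)\in L^{q'}(Q_T)$ by \eqref{growth} and the embedding $H^1_0(\Omega)\subset L^6(\Omega)$. So every weak solution satisfies the mode equations with this $F$, and \eqref{EIlin} is the energy identity \eqref{EI}.

\begin{remark}\label{rem-shift}
The mode equations are invariant under time translation. Thus a weak solution can be restarted at any $t_0\in[0,T]$, with datum $(u(t_0+\cdot),u(t_0),u_t(t_0))\in\HH$ and initial energy $E(t_0)$. Likewise, any weak solution starting from the datum at time $T$ continues $u$ past $T$.
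\end{remark}

\subsection{An A Priori Bound}
A \emph{solution of order $N$}, for $N\in\mathbb N$, is an admissible function with values and datum in $X_N$ that satisfies the first $N$ mode equations with $F=f(u)-g(u_t)$. Weak solutions are called solutions of order $\infty$. Solutions of every order satisfy \eqref{EI}: for finite $N$, add the identities \eqref{EIj} with $j\le N$.

Put
\[
Y(t)=E(t)+\frac a2\int_0^t\norm{u_t}_q^q\,d\tau .
\]
By Young's inequality, $(f(u),u_t)\le\frac a2\norm{u_t}_q^q+C\norm{f(u)}_{q'}^{q'}$. So \eqref{EI}, \eqref{growth} and $pq'<6$ give
\begin{equation}\label{apriori}
Y(t)\le E(0)+C\int_0^t\big(1+\norm{u}_{pq'}^{pq'}\big)\,d\tau\le E(0)+C_0\int_0^t(1+E)^3\,d\tau,
\end{equation}
with constants independent of the solution and its order. Define $T_R=C_0^{-1}(R+2)^{-3}$. Then
\begin{equation}\label{bound}
E(0)\le R\quad\Longrightarrow\quad E(t)\le R+1\ \text{ for }0\le t\le\min\{T,T_R\}.
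\end{equation}
Indeed, if $E$ first reached the value $R+1$ at a time $t<T_R$, then \eqref{apriori} would give $E(t)\le R+C_0t(R+2)^3<R+1$.

\subsection{Passage to the Limit}

\begin{proposition}\label{prop-comp}
Let $u^n$ be solutions on $(-\infty,T]$ of orders $N_n\to\infty$, where $N_n=\infty$ is allowed. Suppose that their data converge to $\xi$ in $\HH$ and that $\sup_n\max_{[0,T]}E[u^n]<\infty$. Then there is a weak solution $u$ on $(-\infty,T]$ with datum $\xi$ such that, along a subsequence,
\begin{equation}\label{conv}
u^n_t\rightharpoonup u_t\ \text{ in }L^q(Q_T),\qquad f(u^n)\to f(u)\ \text{ in }L^{q'}(Q_T).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1}: \emph{Compactness.} On $[0,T]$ the functions $u^n$ are uniformly bounded in $H^1_0(\Omega)$ and uniformly Lipschitz in $L^2(\Omega)$. By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges in $C([0,T];L^2(\Omega))$ to some $u$. By interpolation with the $L^6$ bound, it converges in $C([0,T];L^r(\Omega))$ for every $r<6$, and in particular for $r=pq'$. By \eqref{apriori}, $u^n_t$ is bounded in $L^q(Q_T)$. Along a further subsequence we therefore have \eqref{conv}, and $g(u^n_t)\rightharpoonup\chi$ in $L^{q'}(Q_T)$ for some $\chi$. Extended by $u_0$ for $t<0$, the function $u$ is admissible with datum $\xi$. Put $F=f(u)-\chi$.

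\smallskip
\noindent\textbf{Step 2}: \emph{Convergence of each mode.} Fix $j$ and consider \eqref{mode} for $u^n$, with $n$ large. The right-hand side converges weakly in $L^{q'}(0,T)$ to $\hat F_j$. The second and third terms on the left converge uniformly, by \eqref{mem} applied to $\hat u^n_j-\hat u_j$. The initial values converge too. Hence $\hat u^n_j\to\hat u_j$ weakly in $W^{2,q'}(0,T)$, and so strongly in $C^1[0,T]$. Thus $u$ satisfies the $j$-th mode equation with this $F$, and the right-hand side of \eqref{EIj} passes to the limit:
\[
(E_j+D_j)[u^n](T)\to(E_j+D_j)[u](T).
\]
In particular, Proposition \ref{prop-lin} applies to $u$. It remains to prove that $\chi=g(u_t)$.

\smallskip
\noindent\textbf{Step 3}: \emph{Minty's argument.} Fatou's lemma for the sum over $j$ gives
\[
(E+D)[u](T)\le\liminf_{n\to\infty}\,(E+D)[u^n](T).
\]
Evaluate the left side by \eqref{EIlin} and the right side by \eqref{EI}. The initial energies converge, and $\int_0^T(f(u^n),u^n_t)\,d\tau\to\int_0^T(f(u),u_t)\,d\tau$ by \eqref{conv}. Therefore
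\[
\limsup_{n\to\infty}\int_0^T(g(u^n_t),u^n_t)\,d\tau\le\int_0^T(\chi,u_t)\,d\tau .
\]
Since $g$ is nondecreasing, it follows that for every $\psi\in L^q(Q_T)$,
\[
0\le\limsup_{n\to\infty}\int_0^T\big(g(u^n_t)-g(\psi),u^n_t-\psi\big)\,d\tau\le\int_0^T\big(\chi-g(\psi),u_t-\psi\big)\,d\tau .
\]
Take $\psi=u_t-\theta\phi$ with $\phi\in L^q(Q_T)$, divide by $\theta>0$, and let $\theta\downarrow0$. This gives $\int_0^T(\chi-g(u_t),\phi)\,d\tau\ge0$ for all $\phi$, so $\chi=g(u_t)$.
\end{proof}

\subsection{Completion of the Proof of Local Existence}\label{sec-gal}
We use Peano's theorem for Volterra equations \cite[Chapter 12]{GLS}. It says that if $y_0$ and $G$ are continuous, then the equation
\[
y(t)=y_0(t)+\int_0^tG(t,r,y(r))\,dr
\]
in a finite-dimensional space has a continuous solution on some interval $[0,T_*)$, $T_*>0$, such that either $T_*=\infty$ or $y$ is unbounded on $[0,T_*)$.

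\begin{proof}[Proof of Theorem \ref{thm-exist}]
The identity \eqref{EI} has already been proved. Let $E(0)\le R$. Integrate the first $N$ mode equations in time and use $\int_0^s\mu=k(0)-k(s)$. This shows that a solution of order $N$ with datum $P_N\xi$ is the same as a continuous solution $(u,v)$, with values in $X_N\times X_N$, of
\begin{align*}
u(t)&=P_Nu_0(0)+\int_0^tv(r)\,dr,\\
v(t)&=h(t)+\int_0^t\Big[k(t-r)\Delta u(r)+P_N\big(f(u(r))-g(v(r))\big)\Big]dr,
\end{align*}
where
\[
h(t)=P_Nv_0-\int_0^t\int_\tau^\infty\mu(s)\,\Delta P_Nu_0(\tau-s)\,ds\,d\tau .
\]
The function $h$ is continuous by \eqref{mem}, the kernel $k$ is continuous on $[0,\infty)$, and $X_N\subset L^\infty(\Omega)$. So Peano's theorem provides a solution $u^N$. Its initial energy is at most $R$, so \eqref{bound} shows that $T_*>T_R$ and that $E[u^N]\le R+1$ on $[0,T_R]$. Since $P_N\xi\to\xi$ in $\HH$, Proposition \ref{prop-comp} yields a weak solution on $(-\infty,T_R]$.
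\end{proof}

\section{Uniqueness of weak solutions}

Let $u$ and $\tilde u$ be weak solutions on $(-\infty,T]$, and put $z=\tilde u-u$. The mode equations are linear in $(u,F)$, so Proposition \ref{prop-lin} applies to $z$. Discarding $D[z]$ and the damping term, which are nonnegative, we obtain
\begin{equation}\label{diff}
E[z](t)\le E[z](0)+\int_0^t\big(f(\tilde u)-f(u),z_t\big)\,d\tau .
\end{equation}

\subsection{Solutions with the Same Datum}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
Suppose that $u$ and $\tilde u$ have the same datum, so that $E[z](0)=0$. Write
\[
f(\tilde u)-f(u)=\alpha z,\qquad\alpha=\int_0^1f'(u+\theta z)\,d\theta .
\]
Let $S$ be a constant with $\norm{\phi}_6^2\le\frac S2\norm{\nabla\phi}_2^2$ on $H^1_0(\Omega)$. Then $\norm{z}_6^2\le S\,E[z]$.

If $p\le3$, then $\alpha$ is bounded in $L^3(\Omega)$ on $[0,T]$. Hence $(\alpha z,z_t)\le\norm{\alpha}_3\norm{z}_6\norm{z_t}_2\le C\,E[z]$, and \eqref{diff} and Gronwall's inequality give $z=0$.

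Let $p>3$. For a.e. $x$, the functions $u(x,\cdot)$ and $\tilde u(x,\cdot)$ are absolutely continuous on $[0,T]$. By \eqref{extra} the same is true of $\alpha(x,\cdot)$, and
\[
|\alpha_t|\le C(1+|u|+|\tilde u|)^{p-2}\,(|u_t|+|\tilde u_t|).
\]
The condition $pq'<6$ is equivalent to $\frac{p-2}6+\frac1q<\frac23$. So H\"older's inequality gives $\alpha_t\in L^1(0,T;L^{3/2}(\Omega))$. Also $\alpha(0)=f'(u_0(0))\in L^{3/2}(\Omega)$ by \eqref{extra}. Consequently
\[
|\alpha(x,t)|\le A(x):=|\alpha(x,0)|+\int_0^T|\alpha_t(x,\tau)|\,d\tau,\qquad A\in L^{3/2}(\Omega).
\]
Choose $K$ so large that $S\norm{A\,\mathbf 1_{\{A>K\}}}_{3/2}\le1$. Since $z(0)=0$,
\[
\int_\Omega A\,z(t)^2\,dx\le E[z](t)+K\norm{z(t)}_2^2\le E[z](t)+2KT\int_0^tE[z]\,d\tau .
\]
In \eqref{diff}, integrate $\alpha zz_t=\frac12\alpha\,(z^2)_t$ by parts in time, for a.e. fixed $x$. This yields
\begin{align*}
E[z](t)&\le\frac12\int_\Omega\alpha(t)z(t)^2\,dx-\frac12\int_0^t\int_\Omega\alpha_tz^2\,dx\,d\tau\\
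&\le\frac12E[z](t)+\int_0^t\Big(KT+\frac S2\norm{\alpha_t}_{3/2}\Big)E[z]\,d\tau .
\end{align*}
The factor in parentheses is integrable on $(0,T)$, so $z=0$ by Gronwall's inequality.
\end{proof}

\subsection{Continuous Dependence on Initial Data}

\begin{proof}[Proof of Theorem \ref{thm-cont}]
Suppose first that the energies $E[u^n]$ are uniformly bounded on some $[0,t]\subset[0,T]$. Apply Proposition \ref{prop-comp} on this interval to an arbitrary subsequence. By Theorem \ref{thm-unique}, the limit is always $u$. So \eqref{conv} holds on $Q_t$ for the whole sequence, and \eqref{diff} gives
\begin{equation}\label{strong}
\max_{[0,t]}E[u^n-u]\le E[u^n-u](0)+\norm{f(u^n)-f(u)}_{L^{q'}(Q_t)}\norm{u^n_t-u_t}_{L^q(Q_t)}\to0 .
\end{equation}

Now let $R=1+\max_{[0,T]}E[u]$ and $t_i=\min\{iT_R,T\}$. We show by induction that $\max_{[0,t_i]}E[u^n-u]\to0$. For $i=0$ this is the hypothesis. If it holds for $i$, then $E[u^n]\le R$ on $[0,t_i]$ for large $n$. Restarting \eqref{bound} at $t_i$ (Remark \ref{rem-shift}) gives $E[u^n]\le R+1$ on $[0,t_{i+1}]$, and \eqref{strong} gives the claim for $i+1$. After finitely many steps, $t_i=T$.
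\end{proof}

\section{Global existence}

\begin{proof}[Proof of Theorem \ref{thm-global}]
The condition $m\ge p$ means that $pq'\le q$. Fix $R,T>0$, and consider a solution of any order with $E(0)\le R$. Write $u(t)=u(0)+\int_0^tu_t\,d\tau$. The first term is bounded in $L^6(\Omega)$, and the second is controlled in $L^q(\Omega)$. So for $t\le T$ in the interval of existence,
\[
\norm{u(t)}_{pq'}^{pq'}\le C\Big(1+\norm{u(0)}_6^6+T^m\int_0^t\norm{u_t}_q^q\,d\tau\Big)\le C(R,T)\,\big(1+Y(t)\big).
\]
Insert this in the first inequality of \eqref{apriori}. Gronwall's inequality then bounds $Y(t)$ by a constant depending only on $R$ and $T$.

With this bound in place of \eqref{bound}, the construction of Subsection \ref{sec-gal} gives a weak solution on $(-\infty,T]$ for every $T$ and every datum. By Remark \ref{rem-shift}, any weak solution can therefore be prolonged by one unit of time, and this can be repeated indefinitely.
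\end{proof}

\section{Appendix}
Let $S_\epsilon\phi=\sum_je^{-\epsilon\lambda_j}\hat\phi_je_j$ be the Dirichlet heat semigroup of $\Omega$. By the maximum principle, its kernel satisfies
\[
0\le K_\epsilon(x,y)\le(4\pi\epsilon)^{-3/2}e^{-|x-y|^2/(4\epsilon)};
\]
see \cite[Example 2.1.8]{Dav}. By Young's convolution inequality, $S_\epsilon$ is a contraction on $L^q(\Omega)$ and is bounded from $L^2(\Omega)$ to $L^\infty(\Omega)$. In particular, $e_j=e^{\lambda_j}S_1e_j$ is bounded.

\begin{proof}[Proof of \eqref{abel}]
Since $q\ge2$, dominated convergence gives $P_N\phi\to\phi$ in $L^q(0,t;L^2(\Omega))$. Hence $S_\epsilon P_N\phi\to S_\epsilon\phi$ in $L^q(Q_t)$, so the series in \eqref{abel} converges to $\int_0^t(F,S_\epsilon\phi)\,d\tau$. As $\epsilon\downarrow0$, the functions $S_\epsilon\phi$ converge to $\phi$ in $L^2(Q_t)$ and stay bounded in $L^q(Q_t)$. They therefore converge to $\phi$ weakly in $L^q(Q_t)$, which proves \eqref{abel}.
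\end{proof}

\end{document}
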